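# Optimal cluster renormalization in the Becker-Döring equations with arbitrary rate coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract**

We coarse-grain the constant-monomer Becker-Döring equations, started from pure monomer, for arbitrary positive rate coefficients. The contracted system is again of Becker-Döring form, and we bound its error uniformly in time, cluster size and the coefficients. An explicit number $\mathcal N(N)$, computed from the coefficients, is shown to determine the cost of coarse-graining. The contraction reproduces all concentrations up to size $N$ to accuracy $\varepsilon$ with $O(\varepsilon^{-2}\log^6(1/\varepsilon)\,\mathcal N)$ variables, while every first-order kinetic scheme of accuracy $1/200$ needs at least a constant multiple of $\mathcal N$. If a small relative error in time is also allowed, the number of variables is always logarithmic in the range of timescales. For power-law coefficients we find the order of $\mathcal N$ in every case, and obtain a classification which differs from the nine classes of Coveney and Wattis.

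## I Introduction

Our subject is the Becker-Döring system with a fixed monomer concentration,
$$\dot c_r=J_{r-1}-J_r\quad(r\ge2),\qquad J_r=a_rc_rc_1-b_{r+1}c_{r+1}.\tag{1}$$
The coefficients are any positive numbers, and we absorb $c_1$ into $a_r$ so that $c_1=1$. We take $c_r(0)=0$ for $r\ge2$ and consider the minimal solution, which is the limit of the truncations $c_n\equiv0$. Define the partition function by $Q_1=1$, $a_rQ_r=b_{r+1}Q_{r+1}$, and put
$$S_r=\sum_{k<r}\frac1{a_kQ_k},\qquad J=\frac1{S_\infty},\qquad h_r=1-JS_r,\qquad \bar c_r=Q_rh_r.\tag{2}$$
The solution increases to $\bar c_r$. This is the equilibrium if $J=0$, and a steady state with flux $J$ otherwise.

Coveney and Wattis [1] contracted (1) by keeping every $\lambda$-th size and multiplying the rates in between. For $a_r=ar^p$, $b_{r+1}=br^p$ and $\theta=a/b$ this gives the map $(\theta,p)\mapsto(\theta^\lambda,\lambda p)$, whose nine fixed points they proposed as universality classes. They named arbitrary coefficients as the eventual goal. The scheme was developed by formal asymptotics in [2,3], and other reductions of (1) appear in [4,5].

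For Markov chains there are general bounds on the error of a given aggregation [6,7]. For one-dimensional diffusions there are convergence rates on adapted grids [8], with constants depending on the process and the time horizon. Aldous and Shepp [9] showed that a passage time through $n$ states has $(\text{mean})^2/\text{variance}\le n$. We know of no result that determines how many variables a given system (1) requires. We answer that question here, up to a factor depending only on the accuracy.

Below, $C$ and $c$ denote positive absolute constants.

## II Contraction of aggregation space

Introduce
$$s_r=S_r/h_r,\qquad m_r=Q_rh_r^2,\qquad w_r=s_rm_r,\qquad F_r(t)=c_r(t)/\bar c_r.$$
Then $s_1=0$ and $s_r\uparrow\infty$. Since $s_{r+1}-s_r=1/(a_rQ_rh_rh_{r+1})$, equation (1) becomes
$$m_r\dot F_r=\frac{F_{r+1}-F_r}{s_{r+1}-s_r}-\frac{F_r-F_{r-1}}{s_r-s_{r-1}},\qquad F_1=1.\tag{3}$$
This is Doob's transformation. Equation (3) is the backward equation of a birth-death chain which, started at $r$, visits $l>r$ before $1$ with probability $s_r/s_l$. Hence the time $T_r$ it takes to reach $1$ is finite, and $F_r(t)=\mathbb P(T_r\le t)$.

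We regard $m$ and $w$ as measures with atoms $m_r,w_r$ at $s_r$ ($r\ge2$). We extend $F$ linearly between these points, so that (3) reads $F''=\dot F\,m$. In particular $F$ is convex and decreasing in $s$.

The arrival time and width of the front at size $r$ are measured by
$$\tau_r=\sum_{k=2}^rw_k,\qquad \sigma_r^2=\sum_{k,l=2}^rw_kw_l\,\frac{s_{k\wedge l}}{s_{k\vee l}},\tag{4}$$
with $\tau_1=\sigma_1=0$. These are the mean and variance of $T_r$ for the chain reflected at $r$. Indeed that time is a sum of independent exponentials whose means are the eigenvalues of the kernel $x\wedge y$ on $L^2(m|_{(0,s_r]})$ [10]. Comparing terms in (4) gives
$$\omega_r:=\sum_{k=2}^rw_ks_k/s_r\le\sigma_r\le\sigma_{r-1}+w_r,\qquad \sum_Bw(B)^2\le\rho\,\sigma_r^2.\tag{5}$$
In the last inequality the $B$ are disjoint sets of sizes at most $r$, on each of which $s$ varies by a factor at most $\rho$.

Now take a mesh $1=\Lambda_1<\Lambda_2<\cdots$ and put $y_j=s_{\Lambda_j}$. We call the open intervals $(y_j,y_{j+1})$ *cells*. Let $\chi_j$ be the function that is linear on each cell, equals $1$ at $y_j$ and vanishes at the other mesh points. Each mass inside a cell is shared between its two ends, giving
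$$M_j=\sum_r\chi_j(s_r)m_r\qquad(j\ge2).$$
With $\hat Q_1=1$ and $\hat Q_j=M_j/h_{\Lambda_j}^2$, the contracted system is (1) for variables $x_j$, with coefficients given by
$$\alpha_j\hat Q_j=\beta_{j+1}\hat Q_{j+1}=\frac1{S_{\Lambda_{j+1}}-S_{\Lambda_j}}.\tag{6}$$
Its flux is again $J$. Its normalized concentrations $G_j=x_j/\bar x_j$ solve (3) with $(y_j,M_j)$ in place of $(s_r,m_r)$. We recover the fine-grained solution as $\tilde F_r=\sum_j\chi_j(s_r)G_j$.

This rule is Markovian milestoning [11], or equivalently the lumped-mass finite element method, applied to (3). It preserves the integral of any function that is linear on cells and vanishes at $0$. Hence the time lags $\mathbb ET_r=\int(x\wedge s_r)\,dm$ are exact at mesh points, and two successive contractions equal one contraction onto the coarser mesh. What is new below is the error bound, the choice of mesh and its optimality.

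## III The case of arbitrary rate coefficients

Fix $0<\delta\le1/10$ and put $L=\log(1/\delta)$. Call the cell $I=(y_j,y_{j+1})$ *narrow* if $y_{j+1}\le(1+\delta^2)y_j$, and *wide* otherwise. Write $W_I=w(I)$. The mesh is *admissible* if, for every $j$,
$$W_I\le\delta^2\sigma_{\Lambda_j}\ \text{ when }I=(y_j,y_{j+1})\text{ is wide},\qquad \sum_{I\text{ wide},\ I\subset(0,y_j)}W_I^2\le2\delta^2\sigma_{\Lambda_j}^2.\tag{7}$$

**Theorem 1.** *For all positive coefficients and every admissible mesh,*
$$\sup_{r\ge1,\ t\ge0}|F_r(t)-\tilde F_r(t)|\le C\delta L^{5/2}.$$

The proof splits $T_r$ into two independent parts. We compare one through eigenvalues and the other through a variational principle.

*Step 1: factorization.* Fix $r\ge2$ and write $s=s_r$, $\sigma=\sigma_r$, $\omega=\omega_r$. For $\zeta>0$ let $\varphi,\psi$ solve $u''=\zeta um$, with $\varphi(0)=0$, $\varphi'(0)=1$ and $\psi(s_k)=\mathbb Ee^{-\zeta T_k}$. The Green function $V(x)=\varphi(x\wedge s)\psi(x\vee s)$ has the standard properties [12] that $\zeta Vm-V''$ is the unit mass at $s$ and
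$$g(\zeta):=V(s)=\mathcal E(V)=\max_{v(0)=0}\{2v(s)-\mathcal E(v)\},\qquad \mathcal E(v)=\int v'^2dx+\zeta\int v^2dm.\tag{8}$$
The function $V$ increases up to $s$, decreases afterwards, and is convex on each side. Integrating its equation gives $|V'|\le1$, $g\le s$ and $\zeta\int V\,dm\le1$.

Let $\nu_1\ge\nu_2\ge\cdots\ge0$ be the eigenvalues of the form $\int f^2dm$ on $H_0^1(0,s)$, normed by $\int f'^2$. The polynomial $\varphi(s)/s$ in $\zeta$ equals $\prod_i(1+\zeta\nu_i)$. By the spectral theorem and $g(0+)=s$, the function $g/s$ is an average of the functions $\xi/(\xi+\zeta)$ with $\xi>0$. Since $\psi(s)=(s/\varphi(s))(g/s)$, we have in law
$$T_r=X+R,\qquad X=\sum_i\nu_iE_i,\qquad \mathbb Ee^{-\zeta R}=g/s.$$
Here the $E_i$ are independent unit exponentials and $R$ is an independent mixture of exponentials. This factorization is due to Yamazato [13].

Put $\kappa^2=\sum\nu_i^2$. We claim that
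$$\zeta\sigma g/s\le3(1+\zeta\kappa).\tag{9}$$
The number $\kappa$ is the $L^2(m\otimes m)$ norm of $x\wedge y-xy/s$ on $(0,s]^2$, so $\sigma\le\kappa+\omega$. On $[0,s]$ write $V=gx/s+V_0$. Then $V_0\in H_0^1$ and $\int V_0'^2\le g$, so
$$g^2\omega/s=\int_{(0,s]}(gx/s)^2dm\le2\int V^2dm+2\int V_0^2dm\le2g/\zeta+2\kappa g.$$
Together with $g\le s$, this proves (9).

The density of $X$ is log-concave with variance $\kappa^2$, and so is at most $1/\kappa$ [14]. The density of $R$ is decreasing. The density of $X+R$ is therefore at most $\kappa^{-1}\mathbb P(R\le\kappa)\le e\,g(1/\kappa)/(\kappa s)$, and (9) gives
$$\dot F_r(t)\le17/\sigma_r.\tag{10}$$
If $\kappa=0$, this follows by letting $\zeta\to\infty$ in (9).

In Steps 2–4, $s$ is a mesh point and hats denote the corresponding objects for the contracted system.

*Step 2: comparison of $X$ and $\hat X$.* Consider a unit mass at $x$ in a cell $I=(y,y')\subset(0,s)$, and put $\vartheta=(y'-x)/|I|$. It contributes to the difference of the two forms the amount
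$$f(x)^2-\vartheta f(y)^2-(1-\vartheta)f(y')^2=\iint f'(u)f'(v)\,k(u\vee v)\,du\,dv,$$
where $k=\vartheta$ on $(y,x)$, $k=\vartheta-1$ on $(x,y')$, and $k=0$ elsewhere. The squared $L^2$ norm of this kernel is
$$\int2u\,k(u)^2du=2x\,\frac{(x-y)(y'-x)}{|I|}\le2x\min(x,|I|).$$
Kernels from different cells have disjoint supports. The Hoffman–Wielandt inequality bounds the $\ell^2$ distance between ordered eigenvalues by the Hilbert–Schmidt distance. With (5) and (7) it gives
$$\sum_i(\nu_i-\hat\nu_i)^2\le2\sum_{\rm wide}W_I^2+2\delta^2\sum_{\rm narrow}W_I^2\le9\delta^2\sigma^2,$$
the sums running over cells in $(0,s)$. Also $\sum\nu_i=\int_{(0,s)}x(1-x/s)\,dm$, whence
$$0\le\sum_i(\nu_i-\hat\nu_i)\le s^{-1}\sum_I|I|\,W_I\le\delta^2\sigma+\delta^2\omega\le2\delta^2\sigma.$$
Use the same $E_i$ for $X$ and $\hat X$. Since $\mathbb Ee^{u(E_i-1)}\le e^{u^2}$ for $|u|\le\frac12$, the exponential Chebyshev inequality yields
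$$\mathbb P(|X-\hat X|>7\delta L\sigma)\le3\delta.\tag{11}$$

*Step 3: comparison of $g$ and $\hat g$.* We show that
$$0\le(g-\hat g)/s\le13\delta^2(1+\zeta\kappa)\qquad(\zeta>0).\tag{12}$$
The maximizer $\hat V$ is linear on cells, so $\hat V^2$ is convex there and $\int\hat V^2dm\le\int\hat V^2dM$. By (8), $g\ge\hat g$.

For the upper bound, first contract only the wide cells, and call the resulting quantities $m^\circ,g^\circ,V^\circ$. Let $\mathcal E_I$ be the part of $\mathcal E(V)$ that lies in $I$. On a cell, $(V^2)''$ is twice the energy measure, and the Green function of the cell is at most $x$. So the linear interpolant of $V^2$ exceeds $V^2(x)$ by at most $2x\mathcal E_I$. Using $V$ as a trial function for $m^\circ$, we obtain
$$g-g^\circ\le2\zeta\sum_{\rm wide}W_I\mathcal E_I.$$
By (5) and (7), a wide cell with left end $y$ has $W_I\le\delta^2\{\sigma+w((s,y])\}$. For $x>s$ the energy in $(x,\infty)$ equals $V(x)|V'(x+)|$. Moreover $x|V'(x+)|\le2s$, because convexity gives $(x-s)|V'(x+)|\le g\le s$. Exchanging the order of summation and then using (9),
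$$g-g^\circ\le2\delta^2\zeta\Big(\sigma g+2s\int V\,dm\Big)\le2\delta^2(\zeta\sigma g+2s)\le10\delta^2s(1+\zeta\kappa).\tag{13}$$

Next contract the narrow cells. This moves each mass by a factor at most $\rho=1+\delta^2$. Take the trial function $v(x)=\min\{V^\circ(x/\rho),V^\circ(\rho x)\}$. Since $V^\circ$ is unimodal, $v(x')\le V^\circ(x)$ whenever $x/x'\in[1/\rho,\rho]$. Hence $\int v^2dM\le\int(V^\circ)^2dm^\circ$.

The graph of $v$ consists of a dilated increasing piece and a dilated decreasing piece of the graph of $V^\circ$, so $\int v'^2\le\rho\int(V^{\circ\prime})^2$. Finally $v(s)\ge g^\circ-\delta^2s$. Thus (8) gives $\hat g\ge g^\circ-3\delta^2s$, which proves (12).

*Step 4: inversion.* Let $d(\zeta)=(g-\hat g)/s$ and $\gamma=1/L$. As a difference of two averages of $\xi/(\xi+\zeta)$, the function $d$ is analytic, with $|d|\le2/\sin\gamma\le3L$, for $|\arg\zeta|\le\pi-\gamma$. The function $d/(1+\sqrt{\zeta\kappa})^2$ obeys the same bound there, and is at most $13\delta^2$ on the positive axis.

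Apply the three-lines theorem in the variable $\log\zeta$, noting that $(\pi/2+\gamma)/(\pi-\gamma)\le\frac12+\gamma$. For $|\arg\zeta|\le\pi/2+\gamma$ it gives
$$|d(\zeta)|\le C\delta^{1-2\gamma}L^{1/2+\gamma}(1+|\zeta|\kappa)\le C\delta L^{1/2}(1+|\zeta|\kappa).$$
Let $\Gamma$ consist of the rays $\arg\zeta=\pm(\pi/2+\gamma)$, $|\zeta|\ge1/t$, joined by the arc $|\zeta|=1/t$ through the positive axis. Laplace inversion along $\Gamma$ is valid for each exponential, and hence for mixtures. Therefore
$$|\mathbb P(R\le t)-\mathbb P(\hat R\le t)|=\Big|\frac1{2\pi i}\int_\Gamma e^{\zeta t}d(\zeta)\frac{d\zeta}{\zeta}\Big|\le C\delta L^{3/2}(1+\kappa/t).\tag{14}$$

Convolve this with the law of $X$, whose density is at most $1/\kappa$, using the trivial bound $1$ for $t<\delta\kappa$. The distribution functions of $X+R$ and $X+\hat R$ then differ by at most $C\delta L^{5/2}$. (This is immediate if $\kappa=0$.) By (10) and (11), replacing $X+\hat R$ by $\hat X+\hat R$ adds an error of the same order. This proves the theorem at mesh points.

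*Step 5: the other sizes.* It remains to compare $F_r$ with the linear interpolant $F_r^*$ of the values of $F$ at the ends of its cell $I$. Since $F$ is convex with values in $[0,1]$, we have $|F'(y+)|\le1/y$. So in a narrow cell $|F_r^*-F_r|\le\delta^2$. In a wide cell, $F''=\dot Fm$ gives
$$0\le F_r^*-F_r\le\int_I\dot F\,dw,\tag{15}$$
which is at most $17\delta^2$ by (7) and (10). ∎

## IV The number of variables required

By a *reduced model with $n$ variables* we mean any system $\dot{\mathbf x}=\mathsf A\mathbf x+\mathsf k$, $\mathbf x(0)=0$, in $\mathbb R^n$, where the entries of $\mathsf k$ and the off-diagonal entries of $\mathsf A$ are nonnegative. This includes every network of first-order reactions fed by the monomer pool, whether or not it is a chain or satisfies detailed balance.

The model has *accuracy $\varepsilon$ up to size $N$* if each $c_r(t)$ with $r\le N$ is within $\varepsilon\bar c_r$, for all $t\ge0$, of some fixed nonnegative linear combination of the components of $\mathbf x(t)$ and the constant $1$. Let $n_\varepsilon(N)$ be the least $n$ for which such a model exists.

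We divide the sizes $2,\dots,N$ into *stages*. Put $r_1=2$, and let $r_{k+1}$ be the first size with both $s_r\ge2s_{r_k}$ and $\sigma_r\ge2\sigma_{r_k}$. Stage $k$ consists of the sizes $r_k\le r<r_{k+1}$ with $r\le N$. Those with $s_r<2s_{r_k}$ form its *head*. The others, which all have $\sigma_r<2\sigma_{r_k}$, form its *body*. If there are $K$ stages, define
$$D_k=\frac{w(\text{body of stage }k)}{\sigma_{r_k}},\qquad \mathcal N(N)=\sum_{k=1}^K(1+D_k^2).\tag{16}$$
Thus $D_k$ is the time the front takes to cross the body, in units of its own width.

**Theorem 2.** *For all positive coefficients, all $N\ge2$ and all $0<\varepsilon\le1/200$,*
$$c\,\mathcal N(N)\le n_\varepsilon(N)\le C\varepsilon^{-2}\log^6(1/\varepsilon)\,\mathcal N(N).$$
*The upper bound is achieved by a truncation of the contraction (6) on an explicit mesh.*

*The upper bound.* Cover each head, and also the range $s_N\le s\le s_N/\delta$, by consecutive windows in which $s$ varies by a factor at most $1+\delta^2$. The mesh consists of size $1$ together with:

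- the first and last size in each window;
- the first and last size of each body;
- each size in body $k$ at which the running sum of $w$ over that body reaches a new multiple of $\delta^2\sigma_{r_k}/(1+D_k)$;
- all sizes with $s_r>s_N/\delta$.

A wide cell with $W_I>0$ lies in some body $k$ and has $W_I\le\delta^2\sigma_{r_k}/(1+D_k)$. The cells of that body contribute at most $\delta^2\sigma_{r_k}^2$ to $\sum W_I^2$. Since $\sigma_{r_k}$ at least doubles from stage to stage, (7) holds.

Set $x_j\equiv0$ at the first mesh point beyond $s_N/\delta$. From a size at most $N$ the chain reaches that point with probability at most $\delta$, so the added error is at most $\delta$. There remain at most $C\delta^{-2}(\mathcal N+L)$ variables. Theorem 1 with $\delta=c\,\varepsilon\log^{-5/2}(1/\varepsilon)$ gives the upper bound.

*The lower bound: preparation.* Take a model with $n$ variables and accuracy $1/200$. Necessarily $n\ge1$. Each component $x_z(t)$ is nondecreasing. An unbounded component can neither feed a bounded one nor appear in an approximation to $c_r$. So we may delete the unbounded components and those that vanish identically.

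The others have limits $\bar x_z\in(0,\infty)$ with $\mathsf A\bar{\mathbf x}+\mathsf k=0$. Consider the Markov chain $Z$ that jumps from $z$ to $z'$ at rate $\mathsf A_{zz'}\bar x_{z'}/\bar x_z$, and to an absorbing state $0$ at rate $\mathsf k_z/\bar x_z$. Its absorption time $T$ satisfies $\mathbb P_z(T\le t)=x_z(t)/\bar x_z$. The weights in the approximation to $F_r$ sum to within $1/200$ of $1$. Normalizing them, we obtain an initial law $\pi_r$ with $|\mathbb P_{\pi_r}(T\le t)-F_r(t)|\le0.01$ for all $t$.

Given $2\le r\le N$, let $r'$ be the largest size with $s_{r'}\le s_{r+1}/100$. Put $\ell=20\sigma_r$ and $U=[\tau_r-\ell,\tau_r+\ell]$. With probability at least $0.99$ the chain (3) started at $r'$ never visits $r+1$, and so agrees with the chain reflected at $r$.

For the reflected chain, the passage time from $r'$ is an independent summand of that from $r$, so its variance is at most $\sigma_r^2$. Its mean lies in $[\tau_{r'},\tau_r]$, and $\tau_r-\tau_{r'}\le10\sigma_r$ by (5). Chebyshev's inequality now gives $\mathbb P(T_{r'}\notin U)\le0.02$. Hence, with $\pi=\pi_{r'}$,
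$$\mathbb P_\pi(T\notin U)\le0.04.\tag{17}$$

*The lower bound: counting stages.* Let $\mathcal Z$ be the set of lower and upper quartiles of $T$ under all the laws $\mathbb P_z$. It has at most $2n+1$ points. Take $r=r_k$ with $k\ge8$, so that $r'\ge r_{k-7}$.

By (17), the states with $\mathbb P_z(T\in U)>3/4$ have $\pi$-mass at least $0.84$. Their quartiles lie in $U$. The smallest interval containing these quartiles has probability at least $0.42$ for $T$ under $\mathbb P_\pi$, and so at least $0.4$ for $T_{r'}$. By (10), two points of $\mathcal Z$ are at a distance $d_k$ with
$$\sigma_{r_{k-7}}/43\le d_k\le40\sigma_{r_k}.$$
It follows that $d_{k+20}\ge4d_k$.

Let $P(d)$ be the largest number of points of $\mathcal Z$ whose mutual distances are all at least $d$. Two points at distance $d$ cannot both lie closer than $d/2$ to a $2d$-separated set, so one of them can be added to it to form a $d/2$-separated set. Therefore
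$$P(d_k/2)\ge P(2d_k)+1\ge P(d_{k+20}/2)+1.$$
Since $P\le2n+1$, we conclude that $K\le Cn$.

*The lower bound: counting long bodies.* We need a version of the martingale argument of [9] that tolerates errors and locates the states it counts. Let $\mu(z)$ be a median of $T$ under $\mathbb P_z$. Suppose $D_k>800$, and let $r$ be the last size of body $k$, so that $\tau_r-\tau_{r_k}\ge D_k\ell/40$. Put
$$\eta=1/(20\ell),\qquad \phi(z)=\mathbb E_ze^{i\eta T}.$$

By (17) and Doob's inequality, with $\mathbb P_\pi$-probability at least $0.6$ the conditional probability of $\{T\in U\}$ stays above $0.9$ for all time. The martingale $e^{i\eta(t\wedge T)}\phi(Z_t)$ is bounded by $1$. So with probability at least $1/2$ the squared jumps of $\phi(Z_t)$ sum to at most $2$. Choose a path on which both events occur.

If this path is at $z$ at a time $t\le T$, then $\mathbb P_z(t+T\in U)>0.9$. Consequently
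$$|t+\mu(z)-\tau_r|\le\ell,\qquad |\phi(z)e^{-i\eta\mu(z)}-1|\le0.3.$$
Thus $|\phi(z)|\ge0.7$, and $\phi(z)$ has an argument $\Theta(z)$, independent of $t$, with $|\Theta(z)-\eta\mu(z)|\le0.31$. At each jump $|\Delta\mu|\le2\ell$. Hence $|\Delta\Theta|\le0.72$, and so $|\Delta\Theta|\le2|\Delta\phi|$. Along the path, therefore, $\sum|\Delta\Theta|^2\le8$.

Erase the loops of the path. The states become distinct, and the last inequality persists. The path begins with $\mu\ge\tau_r-\ell$ and ends with $\mu=0$. Consider the stretch from its last state with $\mu\ge\tau_r-\ell$ to the next state with $\mu\le\tau_{r_k}$. Over this stretch $\Theta$ falls by at least $D_k/800-1$. If it has $j_k$ intermediate states, the Cauchy–Schwarz inequality gives
$$8(j_k+1)\ge(D_k/800-1)^2.$$
These states have medians in $(\tau_{r_k},\tau_r)$, and these intervals are disjoint for different stages. So $\sum j_k\le n$, and $\sum_kD_k^2\le C(n+K)\le Cn$. ∎

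Large values of $D_k$ are costly because a sharp front has to be resolved on the scale of its width. This cost disappears if the time need only be correct to a small relative error.

**Theorem 3.** *For all positive coefficients, $N\ge2$ and $0<\varepsilon\le1/2$, some truncated contraction with at most $C\varepsilon^{-8}\log(\tau_N/(\varepsilon\tau_2))$ variables satisfies*
$$F_r((1-\varepsilon)t)-\varepsilon\le\tilde F_r(t)\le F_r((1+\varepsilon)t)+\varepsilon\qquad(r\le N,\ t\ge0).$$

*Proof.* Construct the stages and the mesh with $\tau$ in place of $\sigma$. Then $D_k\le1$ and $K\le1+\log_2(\tau_N/\tau_2)$, and (7) holds with $\tau$ in place of $\sigma$.

Since $\sigma_r\le\tau_r$, Step 2 gives (11) with $\tau_r$ for $\sigma$. Using $g\le s$ instead of (9) in (13), we obtain (12) and (14) with $\tau_r$ for $\kappa$ and larger constants. Put $u=\sqrt\delta\,\tau_r$ and apply (14) only for $t\ge u$. At a mesh point $r=\Lambda_j$ this gives
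$$F_r(t-Cu)-C\sqrt\delta L^{3/2}\le G_j(t)\le F_r(t+Cu)+C\sqrt\delta L^{3/2}.$$

The identity $1-\psi(s)=\zeta\int(x\wedge s)\psi\,dm$ implies $\psi(s)\le1/(1+\zeta\tau_r)$. Taking $\zeta=1/t$, we get
$$F_r(t)\le et/\tau_r.\tag{18}$$
Treat the cases $Cu\le\varepsilon t$ and $Cu>\varepsilon t$ separately, using (18) in the second. The shifts $t\pm Cu$ may then be replaced by $(1\pm\varepsilon)t$, at an extra cost of $C\sqrt\delta/\varepsilon$. The resulting inequalities pass to the linear interpolants $F_r^*$ and $\tilde F_r$.

In a narrow cell $|F^*_r-F_r|\le\delta^2$ as before. In a wide cell, (15) gives $\int_0^\infty(F_r^*-F_r)\,dt\le\delta^2\tau_r$. By monotonicity in time, $F_r(t)\le F_r^*(t)\le F_r(t+u)+\delta^{3/2}$, and this shift is removed in the same way. Replace $\varepsilon$ by $\varepsilon/3$, take $\delta=c\varepsilon^4$, and truncate as in Theorem 2. ∎

## V The case of power-law coefficients

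Let $a_r=ar^p$, $b_{r+1}=br^p$ and $\theta=a/b$. In this section and the next, the constants implied by $\asymp$ and $O$ may depend on the coefficients. As $N\to\infty$, the order of $\mathcal N(N)$, and hence of $n_\varepsilon(N)$ for each fixed $\varepsilon\le1/200$, is as follows.

| $\theta$ | $p$ | order of $n_\varepsilon(N)$ |
|---|---|---|
| $\theta\ne1$ | $p<1/2$ | $N$ |
| $\theta\ne1$ | $p=1/2$ | $N/\log N$ |
| $\theta\ne1$ | $1/2<p<1$ | $N^{2-2p}$ |
| $\theta\ne1$ | $p=1$ | $(\log N)^2$ |
| $\theta\ne1$ | $p>1$ | $1$ |
| $\theta=1$ | $p\le2,\ p\ne1$ | $\log N$ |
| $\theta=1$ | $p=1$ | $\log\log N$ |
| $\theta=1$ | $p>2$ | $1$ |

To derive this we use three general estimates. With $r_k^*$ the last size of a nonempty body $k$,
$$\mathcal N\ge c\Big(\frac{\tau_N}{\sigma_N}\Big)^2,\qquad D_k\le\frac{2\tau_{r_k^*}}{\sigma_{r_k^*}},\qquad K\le1+\log_2\min\Big(\frac{s_N}{s_2},\frac{\sigma_N}{\sigma_2}\Big).\tag{19}$$
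The last two follow from the definitions. For the first, (5) bounds the weight of head $k$ by $\sqrt2\,\sigma_{r_{k+1}\wedge N}$. Summing over heads and bodies gives $\tau_N\le(3\sqrt2+2\max_kD_k)\,\sigma_N$. Note also that $\sigma_{r_k^*}\le2^{k+1-K}\sigma_N$.

*Case I: $\theta\ne1$.* If $\theta<1$ then $h_r=1$ and $S_r\asymp r^{-p}/Q_r$. If $\theta>1$ then $S_r\asymp1$ and $h_r\asymp r^{-p}/Q_r$. In both cases $w_r\asymp r^{-p}$, and $s_l/s_r$ decays geometrically in $r-l$. So
$$\tau_r\asymp\sum_{k\le r}k^{-p},\qquad \sigma_r^2\asymp\sum_{k\le r}k^{-2p},$$
and $(\tau_N/\sigma_N)^2$ has the order shown in the table. This gives the lower bounds.

For $p<1/2$, $K=O(\log N)$ and $r_k^*/N$ is bounded by a geometric sequence in $K-k$, so $\sum D_k^2=O(N)$. For $p=1/2$, all but boundedly many of the $O(\log\log N)$ stages have $r_k^*\le\sqrt N$, so $\sum D_k^2=O(N/\log N)$. For $p>1/2$, $K$ is bounded and $D_k=O(\tau_N)$.

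*Case II: $\theta=1$, $p<2$.* Here $Q_r=1$, and:

- for $p<1$, $s_r\asymp w_r\asymp r^{1-p}$;
- for $p=1$, $s_r\asymp w_r\asymp\log r$;
- for $p>1$, $s_r\asymp r^{p-1}$ and $w_r\asymp r^{1-p}$.

The sizes in $[r/2,r]$ carry a fixed fraction of $\tau_r$, so $\sigma_r\asymp\tau_r$ by (5). Thus the $D_k$ are bounded and $\mathcal N\asymp K$. For $p\ne1$ we have $r_{k+1}=O(r_k)$, and for $p=1$ we have $\log r_{k+1}=O(\log r_k)$. With (19) this gives $K\asymp\log N$ and $K\asymp\log\log N$ respectively.

*Case III: $\theta=1$, $p\ge2$.* Again $s_r\asymp r^{p-1}$ and $w_r\asymp r^{1-p}$. For $p=2$ we find $\tau_r\asymp\sigma_r^2\asymp\log r$. Then $D_k^2=O(4^{k-K}\log N)$, and (19) gives $\mathcal N\asymp\log N$. For $p>2$, $\tau_r$ is bounded, and so is $\mathcal N$.

These results show where the classification of [1] must be amended.

First, for $\theta\ne1$ and $p<1/2$, no reduced model saves more than a constant factor while keeping the shape of the front. A uniform mesh with $\lambda\to\infty$ therefore cannot keep that shape, whatever rates are assigned to it.

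Second, the map $p\mapsto\lambda p$ changes the dynamics. Suppose $\theta\ne1$ and $0<p\le1<\lambda p$. The system contracted as in [1] has $\mathbb ET_j\le\sum_kw_k<\infty$ for all $j$, so its front reaches all sizes in bounded time. In the original system, (18) shows that $F_r(t)\to0$ as $r\to\infty$ for every $t$. No constant change of timescale reconciles the two.

By contrast, (6) conserves the weight $w$ as it is redistributed. Hence $\tau_{\Lambda_j}\le\hat\tau_j\le\tau_{\Lambda_{j+1}}$, and the growth exponent of $\tau$ is unchanged on a uniform mesh.

The contraction (6) also has a continuum of fixed points. Take $q>0$ and $q'>-2$, put $s_r=(r-1)^q$, and obtain $m_r$ by sharing the measure $x^{q'}dx$ among these points as in Section II. Since contractions compose, the mesh $\Lambda_j=(j-1)\lambda+1$ maps (3) to itself, with time rescaled by $\lambda^{q(q'+2)}$. The choice $q=1-p$, $q'=p/(1-p)$ matches the balanced power law with $p<1$ and gives the dynamic exponent $2-p$.

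## VI Effect of perturbations on the classification

Theorems 1–3 assume no regularity, so they apply with the same constants to every realization of positive random coefficients. Only the order of $\mathcal N$ needs discussion.

*Unbalanced systems.* Case I used only that $a_r\asymp b_{r+1}\asymp r^p$, and that $\limsup a_r/b_{r+1}<1$ or $\liminf a_r/b_{r+1}>1$. The first five rows of the table therefore survive every sufficiently small bounded relative perturbation of the rates, random or not.

*Balanced systems.* Cases II and III used only $a_r\asymp r^p$ and $Q_r\asymp1$. Take $a_r=r^p+\xi_r$ and $b_{r+1}=r^p+\xi_r'$, where the perturbations are independent, centred and bounded by $1/2$. For $p>1/2$,
$$\log Q_{r+1}-\log Q_r=(\xi_r-\xi_r')\,r^{-p}+O(r^{-2p}),$$
and the sum of these terms converges almost surely. So the last three rows hold almost surely when $p>1/2$. For $p\le1/2$, or for multiplicative noise, $\log Q_r$ need not stay bounded. We do not claim the table in those cases, and $\mathcal N$ must be computed from (16).

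## VII Conclusions

The constant-monomer Becker-Döring equations can be coarse-grained with a guaranteed error for all positive rate coefficients. The contraction keeps the Becker-Döring form, the steady flux and the time lags at retained sizes, and it is closed under repetition.

The number $\mathcal N(N)$ determines how far a given system can be reduced. Each stage costs one unit, plus the square of the number of front widths travelled in its body. Up to a factor depending only on the accuracy, no first-order kinetic scheme does better than the contraction. For power laws, the thresholds are $p=1/2$ and $p=1$ away from balance, and $p=1$ and $p=2$ at balance.

We have treated only a fixed monomer concentration and initial data of pure monomer. We do not claim that the powers of $\varepsilon$ in Theorems 2 and 3 are optimal. The constant-density problem, in which $Q_rc_1^r$ changes with time, is not covered by these arguments.

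## References

[1] P. V. Coveney and J. A. D. Wattis, Cluster renormalization in the Becker-Döring equations, *J. Phys. A* **32** (1999); arXiv:cond-mat/9908402.

[2] J. A. D. Wattis and J. R. King, Asymptotic solutions of the Becker-Döring equations, *J. Phys. A* **31** (1998) 7169.

[3] J. A. D. Wattis and P. V. Coveney, Renormalisation-theoretic analysis of non-equilibrium phase transitions I, II, *J. Phys. A* **34** (2001); Part I is arXiv:cond-mat/0109110.

[4] D. B. Duncan and A. R. Soheili, Approximating the Becker-Döring cluster equations, *Appl. Numer. Math.* **37** (2001) 1.

[5] C. D. Bolton and J. A. D. Wattis, Generalized coarse-grained Becker-Döring equations, *J. Phys. A* **36** (2003).

[6] B. Hilder and U. Sharma, Quantitative coarse-graining of Markov chains, arXiv:2201.10256.

[7] F. Michel and M. Siegle, Formal error bounds for the state space reduction of Markov chains, arXiv:2403.07618.

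[8] A. Anagnostakis, A. Lejay and D. Villemonais, General diffusion processes as the limit of time-space Markov chains, arXiv:2206.03713.

[9] D. Aldous and L. Shepp, The least variable phase type distribution is Erlang, *Stochastic Models* **3** (1987) 467.

[10] J. A. Fill, The passage time distribution for a birth-and-death chain: strong stationary duality gives a first stochastic proof, arXiv:0707.4042. The theorem goes back to Karlin and McGregor, and to Keilson.

[11] E. Vanden-Eijnden, M. Venturoli, G. Ciccotti and R. Elber, On the assumptions underlying milestoning, *J. Chem. Phys.* **129** (2008) 174102. See also L. Lin, J. Lu and E. Vanden-Eijnden, arXiv:1609.02511.

[12] S. Kotani and S. Watanabe, Krein's spectral theory of strings and generalized diffusion processes, *Lecture Notes in Math.* **923** (1982) 235.

[13] M. Yamazato, Hitting time distributions of single points for 1-dimensional generalized diffusion processes, *Nagoya Math. J.* **119** (1990) 143.

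[14] S. G. Bobkov and G. P. Chistyakov, On concentration functions of random variables, *J. Theoret. Probab.* **28** (2015) 976.
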